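\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\av}{av}

\begin{document}

\title[Annular patches of arbitrary thickness]{Co-rotating and travelling annular patches of arbitrary thickness for the Euler and generalized SQG equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We desingularize the rotating regular polygon and the travelling pair of point vortices by doubly connected patches, for the Euler equation and for all generalized surface quasi-geostrophic (gSQG) equations. The ratio of the two radii is arbitrary, and every sufficiently small size occurs. Such patches were known only for the gSQG equation and for small holes. We also treat patches with an arbitrary constant value in the inner region. The linearized problem has resonances, which we overcome by finding the sign of the fourth order term of the energy.
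\end{abstract}

\maketitle

\section{Introduction}

This paper is about rigidly moving solutions of the active scalar equation
\begin{equation}\label{eq}
\partial_t\theta+\mathbf v\cdot\nabla\theta=0,\qquad \mathbf v=\nabla^\perp(-\Delta)^{-1+\frac\alpha2}\theta\qquad\text{in }\R^2=\mathbb C,
\end{equation}
where $0\le\alpha<2$ and $\nabla^\perp=(\partial_2,-\partial_1)$. Explicitly, $\mathbf v=c_\alpha\nabla^\perp (k*\theta)$ with
\[
k(z)=\begin{cases}-\log|z|,&\alpha=0,\\ (|z|^{-\alpha}-1)/\alpha,&0<\alpha<2,\end{cases}
\qquad c_\alpha=\frac{2^\alpha\,\Gamma(1+\frac\alpha2)}{2\pi\,\Gamma(1-\frac\alpha2)}.
\]
The value $\alpha=0$ gives the Euler equation, $\alpha=1$ the SQG equation, and the range $0<\alpha<2$ the gSQG family.

Rotating patches with one component can be found by bifurcation from radial ones. This goes back to Burbea \cite{Bur} for the disc, and was done for annuli in \cite{dHMV,dHH,Ren}. G\'omez-Serrano \cite{GS} showed that for the gSQG equation even stationary patches bifurcate from annuli: for each $m\ge2$ there is a ratio of radii $b_m^*$ at which $m$-fold ones appear. Recently Baroncini, Cantero, Garc\'ia, Hassainia and Mateu \cite{BCGHM} constructed rotating Euler patches containing several small regions of negative vorticity, and Xue and Zhan \cite{XZ} obtained connected ones with several small holes free of vorticity.

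Solutions with several components arise from point vortices. Turkington \cite{Tur} used a variational method, and Hmidi and Mateu \cite{HM} introduced an approach through the implicit function theorem. It was extended to polygons in \cite{Gar}, to $1\le\alpha<2$ in \cite{CQZZ2}, and to general nondegenerate equilibria in \cite{HW}. In these works each component is close to a disc. Components close to annuli were first considered by Cao, Qin, Zhan and Zou \cite{CQZZ}, whose theorems we extend.

We fix $d>0$ and an integer $s\ge3$. A pair $(b,\gamma)\in(0,1)\times\R$ is called \emph{admissible} if $\gamma\ne1$ and $1-b^2+\gamma b^2\ne0$. Put $r_1=1$, $r_2=b$. For a pair $u=(u_1,u_2)$ of small functions on $\T=\R/2\pi\mathbb Z$ let
\begin{equation}\label{domains}
D_i(u)=\{re^{\ii x}: r\ge0,\ r^2<r_i^2+2u_i(x)\},\qquad \omega_u=\chi_{D_1(u)}+(\gamma-1)\chi_{D_2(u)}.
\end{equation}
Admissibility only says that the inner interface is present and that the total mass is not zero. The case of main interest is $\gamma=0$, in which $\omega_u$ is the characteristic function of a doubly connected domain. Let $\mathsf R_n$ be the rotation by $2\pi n/N$ about the point $d$. We look for initial data
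\begin{equation}\label{rot}
\theta_{0,\eps}(z)=\sum_{n=0}^{N-1}\omega^\eps(\mathsf R_nz),\qquad
\omega^\eps(z)=\frac{\omega_u(z/\eps-\xi)}{\pi(1-b^2+\gamma b^2)\eps^2},
\end{equation}
where $\xi\in\R$ and the $u_i$ are even with mean zero. Thus each component has mass one, and its interfaces enclose the areas $\pi\eps^2$ and $\pi b^2\eps^2$ exactly. The limiting polygon of point vortices has angular velocity
\[
\Omega_*=\frac{c_\alpha}{2d^{2+\alpha}}\sum_{n=1}^{N-1}|1-e^{2\pi\ii n/N}|^{-\alpha}.
\]

In \cite{CQZZ}, co-rotating solutions with nearly annular components are obtained in two situations: for $\alpha=0$, $\gamma\ne0$ and $b$ outside a countable set, and for $0<\alpha<2$, $0\le\gamma<1$ and $b$ small. As the authors point out, their method does not reach doubly connected Euler patches, that is, the case $\alpha=\gamma=0$. The fluid is then at rest on the inner circle, and the inverse of the linearized operator loses a derivative. There is also a second difficulty. In the rotating frame the $n$-th mode of the inner boundary is governed by a factor close to $\pi/n-\nu$, with $\nu>0$ of order $\eps^2$, so infinitely many resonances are crossed as $\eps\to0$. Our first result settles this case without excluding any value of $b$ or any small $\eps$.

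\begin{theorem}\label{thm1}
Let $\alpha=\gamma=0$, $N\ge2$ and $b\in(0,1)$. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, equation \eqref{eq} has a solution
\begin{equation}\label{rotsol}
\theta_\eps(z,t)=\theta_{0,\eps}\big(d+e^{-\ii\Omega_*t}(z-d)\big)
\end{equation}
with $\theta_{0,\eps}$ as in \eqref{rot}, $\|u\|_{H^s}=O(\eps^2)$ and $\xi=O(\eps)$.
\end{theorem}

For the other parameters the obstruction is a kernel of the linearized operator, which is present for instance at the ratios $b_m^*$. Define
\[
\Lambda_n(r)=\int_\T k(1-re^{\ii\phi})\cos n\phi\,d\phi .
\]
We call $(b,\gamma)$ \emph{critical} if $0<\alpha<1$ and
\begin{equation}\label{crit}
(1-\gamma)\,b\Lambda_1(b)=\Lambda_1(1)\quad\text{or}\quad b^{\alpha-1}\Lambda_1(b)=(1-\gamma)\Lambda_1(1).
\end{equation}
For each $\gamma$ there is at most one such $b$, and for $\gamma=0$ there is none (Lemma \ref{spec}).

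\begin{theorem}\label{thm2}
Let $0\le\alpha<2$, $N\ge2$, and let $(b,\gamma)$ be admissible and not critical. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, equation \eqref{eq} has a solution \eqref{rotsol} with $\theta_{0,\eps}$ as in \eqref{rot} and
\begin{equation}\label{size}
\|u\|_{H^s}=O(\eps^{(2+\alpha)/3}),\qquad \xi=O(\eps+\|u\|_{H^s}).
\end{equation}
For a critical pair the same is true with $b$ replaced by $b+\eps$ in \eqref{domains} and \eqref{rot}.
\end{theorem}

A travelling pair consists of a patch and its mirror image with the opposite sign:
\begin{equation}\label{trav}
\theta_{0,\eps}(z)=\omega^\eps(z)-\omega^\eps(2d-z).
\end{equation}
The corresponding point vortices move with speed $W_*=c_\alpha(2d)^{-1-\alpha}$.

\begin{theorem}\label{thm3}
Let $0\le\alpha<2$ and let $(b,\gamma)$ be admissible. For every sufficiently small $\eps>0$, equation \eqref{eq} has a solution $\theta_{0,\eps}(z-\ii W_*t)$ with $\theta_{0,\eps}$ as in \eqref{trav} and with \eqref{size}. Here again $b$ is replaced by $b+\eps$ if $(b,\gamma)$ is critical. If $\alpha=\gamma=0$, then $\|u\|_{H^s}=O(\eps^2)$ and the fluid in the two holes translates rigidly with the pair.
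\end{theorem}

In particular, doubly connected co-rotating and travelling patches exist for all $\alpha\in[0,2)$, all $b\in(0,1)$ and all small $\eps$. They converge in the sense of measures to the point vortex configuration, and they move with exactly its velocity.

\begin{remark}
If $(b,\gamma)$ is not critical and the matrices $M_n$, $n\ge2$, of Lemma \ref{lin} are invertible, we obtain $\|u\|_{H^s}=O(\eps^{2+\alpha})$. In general the exponent in \eqref{size} cannot be improved; see Remark \ref{sharp}. We do not claim uniqueness or continuous dependence on $\eps$ at resonances. We do not know whether the change of $b$ at critical pairs is necessary.
\end{remark}

The solutions are critical points of an energy. After a Lyapunov--Schmidt reduction to the resonant modes, its quartic term turns out to be positive definite in every case, and Brouwer's theorem gives a solution. For Theorem \ref{thm1} we combine this with an approximate solution of infinite order and a spectral gap of polynomial size. These two devices are familiar from the work of Malchiodi and Montenegro \cite{MM} on singularly perturbed elliptic problems, where resonant parameters are discarded. A related loss of derivatives for stationary Euler patches was treated by a Nash--Moser scheme in \cite{GPS}; no such scheme is needed here.

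Section 2 sets up the equation and proves an abstract existence lemma. Theorems \ref{thm1}, \ref{thm2} and \ref{thm3} are proved in Sections 3, 4 and 5 respectively.

\section{The boundary equation and function spaces}

By scaling we take $d=1$. The variables \eqref{domains} are the usual ones in the Hamiltonian description of patches, see for instance \cite{HHR}. We write
\[
\beta=\frac\alpha2,\qquad \kappa=1-\gamma,\qquad (\kappa_1,\kappa_2)=(1,-\kappa),\qquad z_i(x)=\sqrt{r_i^2+2u_i(x)}\,e^{\ii x}.
\]
For $x,y\in\T$ we put $\phi=y-x$, $\delta f=f(y)-f(x)$, $w_n=2-2\cos n\phi$ and $w=w_1$. Also $\langle n\rangle=1+|n|$. Constants $c,C>0$ do not depend on $\eps$.

The patch \eqref{rot} rotates with angular velocity $\Omega_*$ if and only if the relative stream function $c_\alpha k*\theta_{0,\eps}+\frac12\Omega_*|z-1|^2$ is constant on each interface. This is the contour dynamics equation of \cite{CQZZ}, integrated once. By symmetry it suffices to consider the component near the origin. Set
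\begin{equation}\label{U}
U(z,\zeta)=\sum_{n=1}^{N-1}k(z-\mathsf R_n\zeta)+\frac{\Omega_*}{2c_\alpha}\big(|z-1|^2+|\zeta-1|^2\big).
\end{equation}
For real $t$ we have $\frac{d}{dt}U(t,t)=\frac{2\Omega_*}{c_\alpha}\big((1-t)^{-1-\alpha}-(1-t)\big)$. So $U$ is smooth near $(0,0)$ and
\begin{equation}\label{Uprop}
U(z,\zeta)=U(\zeta,z)=U(\bar z,\bar\zeta),\qquad \tfrac{d}{dt}U(t,t)\big|_{t=0}=0,\qquad \tfrac{d^2}{dt^2}U(t,t)\big|_{t=0}\ne0 .
\end{equation}
It follows that $\nabla U(0,0)=0$. Hence $V_\eps(z,\zeta)=\eps^{-2}(U(\eps z,\eps\zeta)-U(0,0))$ is smooth in all variables up to $\eps=0$, and $V_0$ is a quadratic form with $V_0(1,1)\neq0$. Up to a nonzero factor and an additive constant, the relative stream function at the point $\eps(\xi+z)$ equals
\begin{equation}\label{Psi}
\Psi(z)=\int\big[k(z-\zeta)+\eps^{2+\alpha}V_\eps(z+\xi,\zeta+\xi)\big]\omega_u(\zeta)\,d\zeta .
\end{equation}

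For all small $u$, not necessarily even or of mean zero, define
\[
E(u)=\frac12\iint k(z-\zeta)\omega_u(z)\omega_u(\zeta),\qquad
\cV(\eps,u,\xi)=\frac12\iint V_\eps(z+\xi,\zeta+\xi)\omega_u(z)\omega_u(\zeta).
\]
Let $\cE(S)=\frac12\int_D\int_Dk(z-\zeta)$ for $D=\{re^{\ii x}:r^2<S(x)\}$. Then
\begin{equation}\label{split}
E(u)=\cE(1+2u_1)+\kappa^2\cE(b^2+2u_2)-\kappa\,\mathcal C(u),\qquad \mathcal C(u)=\int_{D_1(u)}\int_{D_2(u)}k(z-\zeta).
\end{equation}
Both $\cV$ and $\mathcal C$ have the form
\begin{equation}\label{reg}
\iint_{\T^2}\Phi(x,y,u(x),u(y))\,dx\,dy
\end{equation}
with $\Phi$ smooth, also in the parameters $\eps,\xi$. For $\mathcal C$ this is seen by splitting off the unit disc from $D_1(u)$, since the potential of the disc is smooth in its interior. Functionals \eqref{reg} and their $L^2$ gradients are smooth near $0$, both on $C(\T)^2$ and on $H^s(\T)^2$.

Since $\cV(0,0,\xi)=\cV(0,0,0)+\frac12\pi^2(1-\kappa b^2)^2V_0(1,1)\xi^2$, the equation $\partial_\xi\cV=0$ defines a smooth real function $\xi(\eps,u)=O(|\eps|+\|u\|_\infty)$. From now on $\xi$ has this value. We put
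\[
\cW_\eps(u)=\cV(\eps,u,\xi(\eps,u)),\qquad J_\eps=E+\eps^{2+\alpha}\cW_\eps .
\]
The $L^2$ gradient of $J_\eps$ is
\begin{equation}\label{grad}
\nabla J_\eps(u)=(\kappa_1\Psi\circ z_1,\ \kappa_2\Psi\circ z_2).
\end{equation}

Let $\rho(n)$ be $1$, $\log(e+|n|)$ or $\langle n\rangle^{\alpha-1}$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Let $H^s_\rho$ be the space with Fourier weight $\rho(n)\langle n\rangle^s$. We work in
\[
\cH=\Big\{u=\sum_{n\ge1}\hat u(n)\cos nx\in L^2(\T)^2:\ \hat u_1(1)=0\Big\},\qquad X=\cH\cap H^s_\rho,\qquad Y=\cH\cap H^s .
\]
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and product of $L^2$, and normalize so that $\|\cdot\|\le\|\cdot\|_Y\le\|\cdot\|_X$. With $\Pi$ the orthogonal projection onto $\cH$, the map to be studied is
\[
F_\eps=\Pi\nabla J_\eps,\qquad F_0(0)=0 .
\]

\begin{lemma}\label{red}
If $u\in X$ is small and $F_\eps(u)=0$, then $\Psi$ is constant on $\partial D_1(u)$ and on $\partial D_2(u)$.
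\end{lemma}

\begin{proof}
The functions $\Psi\circ z_i$ are even. So $\Psi\circ z_2$ is constant and $\Psi\circ z_1=a_0+a_1\cos x$. Therefore
\[
\frac d{dt}\Big|_{t=0}\int\Psi(z)\omega_u(z-t)\,dz=\sum_i\kappa_i\int_\T\Psi(z_i)\,d(\operatorname{Im}z_i)=a_1\int_\T|z_1(x)|\sin^2x\,dx .
\]
In the integral on the left, the contribution of $k$ is even in $t$, and that of $V_\eps$ has derivative $\eps^{2+\alpha}\partial_\xi\cV=0$. Hence $a_1=0$.
\end{proof}

The singular terms are handled with the identity
\begin{equation}\label{Xi}
|\sqrt\sigma e^{\ii x}-\sqrt\tau e^{\ii y}|^2=w\,\Xi,\qquad \Xi=\sqrt{\sigma\tau}+\frac{(\sigma-\tau)^2}{w(\sqrt\sigma+\sqrt\tau)^2}.
\end{equation}
As this is symmetric in $\sigma$ and $\tau$, polar coordinates give
\begin{equation}\label{self}
\cE(S)=\frac1{2\pi}\int_\T\cE_\circ(S(x))\,dx-\frac1{16}\iint_{\T^2}\int_{S(x)}^{S(y)}\!\!\int_{S(x)}^{S(y)}k(\sqrt{w\Xi})\,d\sigma\,d\tau\,dx\,dy,
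\end{equation}
where $\cE_\circ$ is the restriction of $\cE$ to constants. Such a splitting is used for nearly spherical sets in \cite{FFMMM}. The next proof follows the Fourier method used for the Muskat problem in \cite{CCGS}.

\begin{lemma}\label{smooth}
The maps $\nabla E(u)$ and $\nabla\cW_\eps(u)$ are smooth from a neighbourhood of $(\eps,u)=(0,0)$ in $\R\times H^s_\rho$ to $H^s$, with bounds locally uniform in $b$. If $\alpha=0$, the same holds for $(z\cdot\nabla\Psi)\circ z_i$.
\end{lemma}

\begin{proof}
Only the potential of a domain on its own boundary needs an argument. By scaling let $D=\{r^2<S(x)\}$ with $S=1+f$, and let $z=\sqrt{S(x)}e^{\ii x}$. Comparing $D$ with the disc of radius $|z|$, we find
\begin{equation}\label{pot}
(k*\chi_D)(z)=\psi_\circ(S(x))+\frac12\int_\T\int_0^1\big[k(\sqrt w)+w^{-\beta}k(\sqrt\Xi)\big]\,\delta f\,dt\,d\phi .
\end{equation}
Here $\psi_\circ$ is analytic, and $\Xi$ is evaluated at $\sigma=S(x)$, $\tau=S(x)+t\,\delta f$. Thus $\Xi$ is an analytic function of $(f(x),\delta f,(\delta f)^2/w)$, equal to $1$ at the origin. The term with $k(\sqrt w)$ is a Fourier multiplier of size $O(\rho(n))$. The last term is a series in
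\[
f^j\int_\T w^{-\beta-l}(\delta f)^p\,d\phi,\qquad p\ge2l+1,
\]
with coefficients bounded by $C^{j+p}$. The integral is a $p$-linear Fourier multiplier. Let $|n_1|$ be the largest frequency. Since $|e^{\ii n\phi}-1|\le|n|\sqrt w$, its symbol satisfies
\begin{align*}
\Big|\int_\T w^{-\beta-l}\prod_{i=1}^p(e^{\ii n_i\phi}-1)\,d\phi\Big|
&\le2^p|n_2\cdots n_p|\int_\T w^{-\beta}\min(2,|n_1|\sqrt w)\,d\phi\\
&\le C^p\rho(n_1)|n_2\cdots n_p|.
\end{align*}
Now $\langle n_1+\dots+n_p\rangle\le p\langle n_1\rangle$ and $\sum|n\hat f(n)|\le C\|f\|_{H^2}$. By Young's inequality the multiplier maps $(H^s_\rho)^p$ to $H^s$ with norm at most $C^p$. As $H^s$ is an algebra, \eqref{pot} is analytic in $f$ near $0$.

For $\alpha=0$, the identity $\operatorname{Re}\frac z{z-\zeta}=\frac12+\frac{|z|^2-|\zeta|^2}{2|z-\zeta|^2}$ gives in the same way
\begin{equation}\label{radial}
z\cdot\nabla(k*\chi_D)(z)=-\pi S(x)-\frac14\int_\T\delta f\,d\phi+\frac14\int_\T\int_0^1\frac{t(\delta f)^2}{w\,\Xi}\,dt\,d\phi .
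\end{equation}
The symbols are now $\int w^{-l}\prod_{i\le p}(e^{\ii n_i\phi}-1)\,d\phi$ with $p\ge2l$. The integrand equals
\[
(-e^{\ii\phi})^l(e^{\ii\phi}-1)^{p-2l}\prod_{i=1}^p\frac{e^{\ii n_i\phi}-1}{e^{\ii\phi}-1},
\]
and the $i$-th quotient is a trigonometric polynomial with $|n_i|$ coefficients, each $\pm1$. Use the $\ell^\infty$ norm of the coefficients for $i=1$ and the $\ell^1$ norm for all other factors. This bounds the symbol by $2^{p+1}\pi|n_2\cdots n_p|$, and we conclude as before.
\end{proof}

Expanding $(1-\zeta)^{-\beta}(1-\bar\zeta)^{-\beta}$, or the logarithm, we have for $0\le\tau<\sigma$
\begin{equation}\label{series}
k(\sqrt\sigma e^{\ii x}-\sqrt\tau e^{\ii y})=k(\sqrt\sigma)+\sum_{\substack{n,j\ge0\\ n+j>0}}c_{nj}\,\tau^{\frac n2+j}\sigma^{-\frac n2-j-\beta}\cos n\phi,\qquad c_{nj}\ge0,\quad c_{n0}>0 .
\end{equation}
In particular $\Lambda_n(r)=\pi\sum_jc_{nj}r^{n+2j}>0$ for $n\ge1$ and $0<r<1$. We abbreviate $\Lambda_n=\Lambda_n(b)$ and set
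\[
\Theta_n=\int_\T k(\sqrt w)(\cos\phi-\cos n\phi)\,d\phi .
\]
The following matrices are, up to normalization, those of \cite{CQZZ}.

\begin{lemma}\label{lin}
The operator $L_0=DF_0(0)$ acts on the mode $n\ge2$ by the matrix
\[
M_n=\begin{pmatrix}\kappa b\Lambda_1-\Theta_n&-\kappa\Lambda_n\\ -\kappa\Lambda_n&\kappa\Lambda_1/b-\kappa^2b^{-\alpha}\Theta_n\end{pmatrix},
\]
and on the one-dimensional mode $n=1$ by the nonzero number $\kappa\Lambda_1/b$.
\end{lemma}

\begin{proof}
Consider the Hessian of $E$ at $0$ on $\R^2\cos nx$, $n\ge1$. By \eqref{split} its off-diagonal entry is $-\kappa\Lambda_n$. By \eqref{pot} its $i$-th diagonal entry is $-\kappa_i^2r_i^{-\alpha}\Theta_n$ plus a number independent of $n$. Translation invariance puts $(1,b)\cos x$ in the kernel. Since $\Theta_1=0$, this determines the two numbers.
\end{proof}

The last lemma of this section replaces the implicit function theorem at resonances.

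\begin{lemma}\label{abs}
There is an absolute constant $p_0\ge15$ with the following property. Let $A\ge3$ and $0<\eta\le A^{-p_0}$. Let $F$ and $\tilde F$ be smooth maps from $\{\|u\|_X<1/A\}$ to $Y$. Assume that $F$ is a gradient with respect to $\langle\cdot,\cdot\rangle$, that $F(0)=0$, and that on this ball
\[
\|D^jF\|\le A\quad(1\le j\le4),\qquad \|\tilde F\|_Y+\|D\tilde F\|\le\eta .
\]
Put $L=DF(0)$. Let $\cK\subset X$ be a finite dimensional space, possibly $\{0\}$, with $L\cK\subset\cK$. Assume that $L:X\cap\cK^\perp\to Y\cap\cK^\perp$ has an inverse of norm at most $A$. For $v\in\cK$ let $q=D^2F(0)[v,v]$, let $q^\perp$ be its projection on $\cK^\perp$, and let
\[
Q(v)=\langle D^3F(0)[v,v,v],v\rangle-3\langle q^\perp,L^{-1}q^\perp\rangle .
\]
Suppose that every $v\in\cK$ with $\|v\|=1$ satisfies
\[
\|v\|_X\le A,\qquad|\langle Lv,v\rangle|+|\langle q,v\rangle|\le\eta,\qquad Q(v)\ge1/A .
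\]
Then $F+\tilde F$ has a zero $u$ with $\|u\|_X\le2A^3\eta^{1/3}$.
\end{lemma}

\begin{proof}
Let $r=A^2\eta^{1/3}$. Write $O_*(t)$ for quantities bounded by $A^Ct$ with an absolute constant $C$. By taking $p_0$ large we make $r$ smaller than any prescribed power of $1/A$. The projection on $\cK^\perp$ has norm at most $1+A$ in $Y$. For $v\in\cK$ with $\|v\|\le r$, consider
\[
h\mapsto-L^{-1}\big[(F-L+\tilde F)(v+h)\big]^\perp
\]
on the ball $\|h\|_X\le r$ of $X\cap\cK^\perp$. Its values are $O_*(r^2)$ and its Lipschitz constant is $O_*(r)$. So it has a fixed point $h(v)$, continuous in $v$, and $h(v)=-\frac12L^{-1}q^\perp+O_*(r^3)$. The vector $g(v)=(F+\tilde F)(v+h(v))$ lies in $\cK$.

We have $\langle Lh,v\rangle=0$ and, as $F$ is a gradient, $\langle D^2F(0)[v,h],v\rangle=\langle q,h\rangle$. For $\|v\|=r$, Taylor's formula therefore gives
\[
\langle g(v),v\rangle\ge\tfrac16Q(v)-2\eta r+O_*(r^5)\ge r^4\Big(\frac1{6A}-\frac2{A^6}+O_*(r)\Big)>0 .
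\]
By Brouwer's theorem $g$ vanishes somewhere in the ball $\|v\|\le r$.
\end{proof}

\section{Existence of co-rotating solutions: the case $\alpha=\gamma=0$}

Here $X=Y$, $\kappa=1$, $\Lambda_n=\pi b^n/n$ and $\Theta_n=\pi(1-1/n)$. Thus, for $n\ge2$,
\begin{equation}\label{MnE}
M_n=\pi\begin{pmatrix}b^2-1+\frac1n&-\frac{b^n}n\\[2pt] -\frac{b^n}n&\frac1n\end{pmatrix},\qquad
\det M_n=\frac{\pi^2}{n^2}\big(1-b^{2n}-n(1-b^2)\big)<0 .
\end{equation}
In this section a bound $O(\eps^j)$ for a function or a kernel is meant in every $C^r$ norm. \emph{Negligible} means $O(\eps^j)$ for every $j$. The constants and the required smallness of $\eps$ may depend on $j$ and $r$; only finitely many of these bounds enter the proof of Theorem \ref{thm1}.

\begin{lemma}\label{approx}
There is a smooth function $u_*=u_*(\eps)\in\cH$ such that $u_*=O(\eps^2)$ and $F_\eps(u_*)$ is negligible.
\end{lemma}

\begin{proof}
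By \eqref{MnE} we have $M_n^{-1}=O(n)$, so $L_0$ is a bijection of $\cH\cap C^\infty$. By Lemma \ref{smooth}, $F_\eps(u)$ is smooth in $(\eps,u)$ for every Sobolev index. Insert a formal series $\sum_{j\ge2}\eps^ju^{(j)}$. The coefficient of $\eps^j$ is $L_0u^{(j)}$ plus a smooth function determined by the earlier terms, so all coefficients can be made zero. Borel's lemma gives $u_*$ with this Taylor series.
\end{proof}

We set
\[
L=DF_\eps(u_*),\qquad \nu=\frac\pi2(N-1)(1-b^2)\eps^2,\qquad n_*=\frac\pi\nu .
\]

\begin{lemma}\label{struct}
The operator $L$ is bounded and self-adjoint on $\cH$, and
\[
L=L_0-\diag(0,\nu)+B,\qquad B=\Pi\big(\diag(a_1,a_2)+\cS\big).
\]
Here $a_1=O(\eps^2)$ and $a_2=O(\eps^4)$ are functions, and $\cS$ is an integral operator with smooth kernel $O(\eps^2)$. The spectrum of $L$ in $[-\eps^4,\eps^4]$ is discrete. If $h\in\cH$ and $Lh\in Y$, then
\begin{equation}\label{ell}
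\|h\|_Y\le C\eps^{-2s}\big(\|Lh\|_Y+\|h\|\big).
\end{equation}
\end{lemma}

\begin{proof}
The function $\Psi$ is $C^1$. Differentiating \eqref{grad} at $u_*$ in the direction $h$ gives, in the $i$-th component,
\[
m_ih_i+\sum_j\kappa_i\kappa_j\int_\T k(z_i(x)-z_j(y))h_j(y)\,dy,\qquad m_i=\kappa_i\,\frac{z\cdot\nabla\Psi}{|z|^2}\circ z_i,
\]
plus an operator with smooth kernel $O(\eps^2)$, which comes from $V_\eps$ and from the derivative of $\xi$. The quotient $(z_i(x)-z_i(y))/(e^{\ii x}-e^{\ii y})$ is smooth and equals $r_i+O(\eps^2)$. So each kernel $k(z_i(x)-z_j(y))$ differs from its value at $u=0$ by a smooth function $O(\eps^2)$. At $(\eps,u)=(0,0)$ we have $m_1=-\pi(1-b^2)$ and $m_2=0$. By Lemma \ref{smooth}, $m_1$ changes by $O(\eps^2)$.

By \eqref{U}, $\Delta_zV_\eps=N-1$. Hence $\Psi-\frac\nu2|z|^2$ is harmonic in $D_2(u_*)$. By Lemma \ref{approx}, its boundary values are $-\nu u_{*2}=O(\eps^4)$, up to a constant and a negligible function. Schauder estimates show that its gradient is $O(\eps^4)$ up to the boundary. Thus $m_2=-\nu+O(\eps^4)$, and the formula for $L$ follows. Being a Hessian, $L$ is symmetric.

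On even functions $1-\Pi$ has finite rank and smooth range. So $L-\diag(m_1,m_2)$ maps $\cH\cap H^r$ to $H^{r+1}$, uniformly in $\eps$. Since $m_i\le-\nu/2$, the essential spectrum lies in $(-\infty,-\nu/2]$. Since $1/m_i=O(\eps^{-2})$, we also get $\|h\|_{H^{r+1}}\le C\eps^{-2}(\|Lh\|_{H^{r+1}}+\|h\|_{H^r})$. Iteration gives \eqref{ell}.
\end{proof}

Let $Z_a=\{n:|n-n_*|\le a/\eps\}$, and let $P$ be the projection on the modes in $Z_1$. Let $G$ be the Fourier multiplier which vanishes on $Z_1$ and inverts $L_0-\diag(0,\nu)$ on the other modes. Its blocks are denoted by $G_n$.

\begin{lemma}\label{param}
The operator $G$ is well defined and $\|G\|\le C\eps^{-3}$. For $n\le n_*/2$ we have $|G_n|\le Cn$. For $n\ge3n_*/2$, $G_n$ is negative definite and $|G_n|\le C\eps^{-2}$. If $|\lambda|\le\eps^4$ and $(L-\lambda)h=f$ in $\cH$, then
\begin{equation}\label{rep}
h=T(Ph+Gf),
\end{equation}
where $T=T(\lambda)$ has matrix entries satisfying $|(T-1)_{nn'}|\le C_j\,\eps\langle n-n'\rangle^{-j}$ for every $j$.
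\end{lemma}

\begin{proof}
On any fixed finite set of modes the $G_n$ are bounded for small $\eps$, by \eqref{MnE}. For large $n$, the upper left entry of $M_n-\diag(0,\nu)$ is at most $-c$ and the off-diagonal entry is $O(b^n)$. The lower right entry is $\pi/n-\nu$, and for $n\notin Z_1$
\[
\Big|\frac\pi n-\nu\Big|^{-1}=\frac{nn_*}{\pi|n-n_*|}\le C\min(n^{3/2},\eps^{-3}).
\]
So the determinant is comparable to the product of the diagonal entries and has the same sign. The lower right entry of $G_n$ is $O(|\pi/n-\nu|^{-1})$, and the other entries are bounded. This proves the statements on $G$.

By Lemma \ref{struct}, the entries of $G(B-\lambda)$ are bounded by $C_j\eps\langle n-n'\rangle^{-j}$. Indeed, $a_1$ meets only bounded entries of $G$, the terms $a_2$ and $\lambda$ give $\eps^{-3}\eps^4$, and the smooth kernel of $\cS$ absorbs the factor $n^{3/2}$. For $j\ge2$, matrices with this decay form a Banach algebra of bounded operators on $\cH$. Thus $T=(1+G(B-\lambda))^{-1}$ is given by a Neumann series and has the stated bounds. Applying $G$ to the equation gives $(1-P)h+G(B-\lambda)h=Gf$, which is \eqref{rep}.
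\end{proof}

Let $\cK_0$ be the spectral subspace of $L$ for the interval $[-\eps^4,\eps^4]$.

\begin{lemma}\label{eig}
The dimension of $\cK_0$ is at most a number $n_0$ independent of $\eps$. If $v\in\cK_0$ and $\|v\|=1$, then the part of $v$ with modes outside $Z_2$ is negligible, and $\|v\|_\infty+\eps^2\|v'\|_\infty\le C$.
\end{lemma}

\begin{proof}
First let $v$ be a normalized eigenfunction. Then $v=TPv$ by \eqref{rep}, so $v$ is negligible outside $Z_2$. Consequently $\cS$ and the off-diagonal entries of $M_n$ contribute negligible terms to the eigenvalue equation. Its two rows give
\[
\|v_1\|\le C\eps^2,\qquad\sum_{n\in Z_2}\Big(\frac\pi n-\nu\Big)^2|\hat v_2(n)|^2\le C\eps^8 .
\]
On $Z_2$ we have $|\pi/n-\nu|\ge c\eps^4|n-n_*|$. Hence
\[
\sum_n\langle n-n_*\rangle^2|\hat v(n)|^2\le C .
\]
This gives $\sum|\hat v(n)|\le C$, and the bounds on $v$ and $v'$ follow. It also shows that at least half of $\|v\|^2$ is carried by the modes $|n-n_*|\le C'$. By Bessel's inequality, the number of orthonormal eigenfunctions is bounded. The estimates then pass to their normalized linear combinations.
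\end{proof}

\begin{lemma}\label{nonlin}
Let $v\in\cK_0$, $\|v\|=1$ and $q=D^2F_\eps(u_*)[v,v]$. Then
\[
\|q\|\le C,\qquad D^4J_\eps(u_*)[v,v,v,v]\ge c\,\eps^{-2}.
\]
If $q_0$ is the part of $q$ with modes $n\le5/\eps$ or $|n-2n_*|\le5/\eps$, then $\|q-q_0\|$ is negligible.
\end{lemma}

\begin{proof}
By \eqref{Xi} and \eqref{self}, $\cE(S)$ is the sum of a local term, a quadratic form in $S$, and
\[
\frac1{32}\iint_{\T^2}w\,H\Big(S(x),S(y),\frac{\delta S}{\sqrt w}\Big)dx\,dy .
\]
Here
\[
H(S_0,S_1,p)=p^2\int_0^1\!\!\int_0^1\log\Big(\sqrt{\sigma\tau}+\frac{(t-t')^2p^2}{(\sqrt\sigma+\sqrt\tau)^2}\Big)dt\,dt',
\]
with $\sigma=S_0+t(S_1-S_0)$ and $\tau=S_0+t'(S_1-S_0)$. This function is smooth and even in $p$, and $\partial_p^4H>0$ at $p=0$. At $u_*$ we have $|p|\le C\eps^2$. So there $\partial_p^4H\ge c$, and derivatives of $H$ of order three in $p$ are bounded by $C\eps^2$.

We differentiate under the integral. A term with $j$ derivatives in $p$ carries the factor $w^{1-j/2}$, which is bounded for $j\le2$. For $j=3$ we use $\eps^2|\delta v|/\sqrt w\le C\eps^2\|v'\|_\infty\le C$. The local terms, $\mathcal C$ and $\cW_\eps$ have gradients which are smooth on $C(\T)^2$. Altogether
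\[
|D^3J_\eps(u_*)[v,v,h]|\le C\|h\|_{L^1},\qquad
D^4J_\eps(u_*)[v,v,v,v]\ge c\iint_{\T^2}\frac{|\delta v|^4}w-C .
\]
The first bound gives $\|q\|\le C$. If $1\le n_*\phi\le2$, then $w_n\ge c$ for $n\in Z_2$. So $\int|\delta v|^2dx\ge c$, and hence $\int|\delta v|^4dx\ge c$. The last double integral is therefore at least $cn_*$.

For the final assertion put $J^t(u)=J_\eps(u(\cdot+t))$. The terms $\cE$ do not depend on $t$. In functionals of the form \eqref{reg}, including the one that defines $\xi$, a change of variables moves $t$ into the first two arguments of $\Phi$. Hence $J^t(u)$ is smooth in $(t,\eps,u)$ near the origin of $\R^2\times H^s$. Let $f_1,f_2,f_3$ be unit vectors times $e^{\ii n_1x},e^{\ii n_2x},e^{\ii n_3x}$. Then
\[
D^3J^t(u_*(\cdot-t))[f_1,f_2,f_3]=e^{\ii(n_1+n_2+n_3)t}D^3J_\eps(u_*)[f_1,f_2,f_3].
\]
Since $u_*$ is bounded in $C^\infty$, differentiating $j$ times at $t=0$ yields
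\[
|D^3J_\eps(u_*)[f_1,f_2,f_3]|\le C_j\big(\langle n_1\rangle\langle n_2\rangle\langle n_3\rangle\big)^s\langle n_1+n_2+n_3\rangle^{-j}.
\]
By Lemma \ref{eig} we need only consider $|n_1|,|n_2|\in Z_2$. If $|n_3|$ is a mode of $q-q_0$, then $|n_1+n_2+n_3|\ge\max(1/\eps,c\eps|n_3|)$. Taking $j$ large and summing completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Define $\ell_0=4$ and $\ell_{j+1}=p_0(\ell_j+2s+1)+1$. Let $\eps$ be small. By Lemma \ref{eig} there is $j\in\{0,\dots,n_0\}$ such that no eigenvalue of $L$ has modulus in $(\eps^{\ell_{j+1}},\eps^{\ell_j}]$. Let $\cK\subset\cK_0$ be spanned by the eigenfunctions with $|\lambda|\le\eps^{\ell_{j+1}}$. We apply Lemma \ref{abs} with
\[
F=F_\eps(u_*+\cdot)-F_\eps(u_*),\qquad\tilde F=F_\eps(u_*),\qquad A=\eps^{-\ell_j-2s-1},\qquad\eta=A^{-p_0}.
\]
The index $j$ depends on $\eps$ but is bounded, so negligible quantities are $o(\eta)$.

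The bounds on $F$ and $\tilde F$ follow from Lemmas \ref{smooth} and \ref{approx}. On $\cK^\perp$ the inverse of $L$ has $L^2$ norm at most $\eps^{-\ell_j}$, and so norm at most $A$ in $Y$, by \eqref{ell}. Let $v\in\cK$ with $\|v\|=1$. Then $\|v\|_X\le C\eps^{-2s}\le A$ and $|\langle Lv,v\rangle|\le\eps\eta$. The modes of $q_0$ lie outside $Z_2$. By Lemmas \ref{eig} and \ref{nonlin}, $\langle q,v\rangle$ and $\|q^\perp-q_0\|$ are therefore negligible.

It remains to estimate $Q(v)$. Let $h=L^{-1}q^\perp$. Then $\|h\|\le C\eps^{-\ell_j}$ and $h=T(Ph+Gq^\perp)$. The modes of $q_0$ are at distance at least $n_*/2$ from $Z_1$, so $\langle q_0,TPh\rangle$ is negligible. Up to negligible errors, Lemma \ref{param} gives
\[
\langle q^\perp,h\rangle=\langle q_0,TGq_0\rangle\le\langle q_0,Gq_0\rangle+C\eps\|Gq_0\|\le C\eps^{-1}.
\]
In the last step we used that $|G_n|\le C/\eps$ for $n\le5/\eps$, while near $2n_*$ the blocks $G_n$ are negative and of size $O(\eps^{-2})$. Hence
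\[
Q(v)\ge c\eps^{-2}-C\eps^{-1}\ge1 .
\]
Lemma \ref{abs} provides a zero $u$ of $F_\eps$ with $\|u-u_*\|_X\le2A^{-2}\le\eps^2$. By Lemma \ref{red} it gives the required solution.
\end{proof}

\section{Existence of co-rotating solutions: the case $(\alpha,\gamma)\ne(0,0)$}

Throughout this section $(b,\gamma)$ is admissible and $(\alpha,\gamma)\ne(0,0)$. We first describe the kernel of $L_0$.

\begin{lemma}\label{spec}
\textup{(i)} For $n\ge1$ we have $\Theta_{n+1}>\Theta_n$, and $M_n-M_{n+1}$ is positive definite.

\textup{(ii)} There is at most one $m\ge2$ for which $M_m$ is singular. If there is one, then $\kappa>0$, the kernel of $M_m$ is spanned by a vector whose entries have opposite signs, and $M_{2m}$ is negative definite.

\textup{(iii)} If $(b,\gamma)$ is not critical, then $|M_n^{-1}|\le C/\rho(n)$ for large $n$.

\textup{(iv)} For each $\gamma$ at most one pair $(b,\gamma)$ is critical, and none is if $\gamma=0$.
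\end{lemma}

\begin{proof}
(i) For $\sigma>0$ we have $k(\sqrt\sigma)=\frac1{2\Gamma(1+\beta)}\int_0^\infty(e^{-t\sigma}-e^{-t})t^{\beta-1}dt$. So, for $a\ge0$,
\begin{align*}
e_n(a)&:=\int_\T k(\sqrt{w+a})\big(\cos n\phi-\cos(n+1)\phi\big)d\phi\\
&=\frac\pi{\Gamma(1+\beta)}\int_0^\infty e^{-t(a+2)}\big(I_n(2t)-I_{n+1}(2t)\big)t^{\beta-1}dt .
\end{align*}
The modified Bessel functions satisfy $I_n>I_{n+1}$ on $(0,\infty)$. Hence $e_n$ is positive and strictly decreasing. Now $\Theta_{n+1}-\Theta_n=e_n(0)$ and $\Lambda_n-\Lambda_{n+1}=b^{-\beta}e_n(a)$ with $a=(1-b)^2/b$. Thus $M_n-M_{n+1}$ has positive diagonal, and its determinant is $\kappa^2b^{-\alpha}(e_n(0)^2-e_n(a)^2)>0$.

(ii) The matrix $M_1$ has the eigenvalues $0$ and $\kappa\Lambda_1(b+1/b)$. If $\kappa<0$, then (i) makes $M_n$ negative definite for $n\ge2$. If $\kappa>0$, the smaller eigenvalue is negative for $n\ge2$ and the larger one decreases strictly. If the latter vanishes at $m$, then $M_m\le0$ and $M_n<0$ for $n>m$. As the off-diagonal entry of $M_m$ is negative, all its entries are then negative. This gives the claim on the kernel.

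(iii) For $\alpha\ge1$ we have $\Theta_n=\frac1{2\alpha}\int w^{-\beta}(w_n-w)\,d\phi\ge c\rho(n)$ for large $n$, while $\Lambda_n\to0$. For $\alpha<1$ the matrices $M_n$ converge to
\begin{equation}\label{Minf}
M_\infty=\diag\Big(\kappa b\Lambda_1(b)-\Lambda_1(1),\ \kappa b^{-\alpha}\big(b^{\alpha-1}\Lambda_1(b)-\kappa\Lambda_1(1)\big)\Big).
\end{equation}
For $0<\alpha<1$ this is singular exactly at critical pairs. For $\alpha=0$ it equals $\pi\diag(\kappa b^2-1,\kappa\gamma)$, which is invertible.

(iv) By \eqref{series}, $\Lambda_1(b)/b$ is positive and nondecreasing on $(0,1]$. So $b\Lambda_1(b)$ and $b^{\alpha-1}\Lambda_1(b)$ have positive derivatives. Moreover the first equation in \eqref{crit} forces $\kappa\ge b^{-2}>1$, and the second forces $0<\kappa\le b^\alpha<1$.
\end{proof}

To find the sign of $Q$ on a kernel in the mode $m\ge2$, we test the energy on the profiles
\[
S_a(x)=1+\Big(a-\frac{a^3}{32}\Big)\cos mx+\frac{a^2}4\cos2mx .
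\]
The coefficients are taken from the case $m=1$, where they are the first harmonics of a translated unit disc. For $p\in\R$ put $f_p(a,x)=\int_1^{S_a(x)}\sigma^{p-1}d\sigma$. By the binomial series, its cosine coefficients are
\begin{equation}\label{coef}
\begin{gathered}
\hat f_p(0)=\frac{p-1}4a^2+\frac{(p-1)^2(p-2)}{64}a^4+O(a^5),\\
\hat f_p(m)=a+\frac{4(p-1)^2-1}{32}a^3+O(a^4),\qquad \hat f_p(2m)=\frac p4a^2+O(a^3),
\end{gathered}
\end{equation}
and all the others are $O(a^3)$.

\begin{lemma}\label{selfq}
The coefficient of $a^4$ in $\cE(S_a)$ is nonnegative.
\end{lemma}

\begin{proof}
By \eqref{self} the coefficient is continuous in $\alpha$, so we may assume $\alpha>0$. The area does not depend on $a$, so we may replace $k$ by $|z|^{-\alpha}$. Write $\av$ for the mean in $x$ at fixed $\phi$, and $\mu_n=\int w^{-\beta}w_n\,d\phi$. Since $\mu_n-\mu_1=2\alpha\Theta_n$, this sequence is increasing. Up to a positive factor, \eqref{self} becomes
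\[
\mathcal I=C_0\av(S^{2-\beta})-\int_\T\av\Big(\int_{S(x)}^{S(y)}\!\!\int_{S(x)}^{S(y)}(w\Xi)^{-\beta}d\sigma\,d\tau\Big)d\phi
\]
with a constant $C_0$. For $S=1+a\cos x$ the quadratic term is $\frac{a^2}2\big(C_0\binom{2-\beta}2-\mu_1\big)$. It vanishes by translation invariance, and this determines $C_0$. By \eqref{coef} with $p=2-\beta$, the first term of $\mathcal I$ then contributes $-\beta(1-\beta)\mu_1/32$ to the coefficient of $a^4$ for $S=S_a$.

Let $S=S_a$ and $\bar f=\frac12(S(x)+S(y))-1$. Uniformly in $x$ and $y$,
\[
\Xi=\frac{\sigma+\tau}2+\frac{(\sigma-\tau)^2}4\Big(\frac1w-\frac12\Big)+O(a^3).
\]
On the square of integration, both $\frac{\sigma+\tau}2$ and $\frac{\sigma-\tau}2$ have variance $(\delta S)^2/24$. So the inner double integral equals
\[
w^{-\beta}(\delta S)^2\Big[1-\beta\bar f+\frac{\beta(\beta+1)}2\bar f^2+\frac{\beta(\delta S)^2}{24}\Big(\frac{\beta+2}2-\frac1w\Big)+O(a^3)\Big].
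\]
For cosine series, $\av(\delta f\,\delta g)=\frac12\sum\hat f(n)\hat g(n)w_n$. Also $2\bar f\,\delta S=\delta\big((S-1)^2\big)$. Hence the coefficients of $a^4$ in the means of $(\delta S)^2$, $(\delta S)^2\bar f$, $(\delta S)^2\bar f^2$ and $(\delta S)^4$ are
\[
\frac{w_{2m}-w_m}{32},\qquad\frac{2w_m+w_{2m}}{32},\qquad\frac{w_{2m}}{32},\qquad\frac38w_m^2 .
\]
Since $w_m^2=4w_m-w_{2m}$, the coefficient $\mathcal I_4$ of $a^4$ in $\mathcal I$ satisfies
\begin{align*}
64\,\mathcal I_4={}&-2\beta(1-\beta)\mu_1-2(\mu_{2m}-\mu_m)+2\beta(2\mu_m+\mu_{2m})-\beta(\beta+1)\mu_{2m}\\
&-\frac{\beta(\beta+2)}2(4\mu_m-\mu_{2m})+\beta\int_\T w^{-\beta-1}w_m^2\,d\phi .
\end{align*}
We have $(w^{-\beta})''=\beta(4\beta+2)w^{-\beta-1}-\beta^2w^{-\beta}$ and $(w_m^2)''=4m^2(w_{2m}-w_m)$. Two integrations by parts give
\[
(4\beta+2)\,\beta\int_\T w^{-\beta-1}w_m^2\,d\phi=4m^2(\mu_{2m}-\mu_m)+\beta^2(4\mu_m-\mu_{2m}).
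\]
Collecting terms, we arrive at
\begin{align*}
64(2\beta+1)\,\mathcal I_4={}&\big[2(m^2-1)-\beta(1-\beta)(2-\beta)\big](\mu_{2m}-\mu_m)\\
&+\beta(1-\beta)\big[(2+5\beta)\mu_m-(2+4\beta)\mu_1\big].
\end{align*}
Both terms are positive for $m\ge2$ and $0<\beta<1$.
\end{proof}

For $a_1,a_2>0$ consider the curve in $X$
\begin{equation}\label{curve}
u(t)=\tfrac12\big(S_{-a_1t}-1,\ b^2(S_{a_2t}-1)\big).
\end{equation}

\begin{lemma}\label{crossq}
The coefficient of $t^4$ in $\mathcal C(u(t))$ is negative.
\end{lemma}

\begin{proof}
Write $\chi_{D_1}=\chi_{\mathbb D}+(\chi_{D_1}-\chi_{\mathbb D})$, with $\mathbb D$ the unit disc. The series below converge uniformly for small complex $t$, so we may argue term by term.

For $r<1$ the divergence theorem gives $\partial_r(k*\chi_{\mathbb D})=-\Lambda_1(r)$. So $k*\chi_{\mathbb D}$ is a constant minus a series in $r^2,r^4,\dots$ with nonnegative coefficients. Its integral over $D_2$ is a constant minus a nonnegative combination of the $\hat f_p(0)$ with $p\ge2$. By \eqref{coef}, its quartic coefficient is at most $0$.

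For the part $\chi_{D_1}-\chi_{\mathbb D}$ we use \eqref{series}. The term $k(\sqrt\sigma)$ gives a positive multiple of $\hat f_{1-\beta}(0)/\beta$, understood as a limit if $\beta=0$. Its quartic coefficient is $-\beta(1+\beta)a_1^4/64\le0$. The term $(n,j)$ gives a positive multiple of $c_{nj}$ times the product of the $n$-th cosine coefficients of
\[
f_p(-a_1t,\cdot)\quad\text{and}\quad\frac1{p'}+f_{p'}(a_2t,\cdot),\qquad p=1-\frac n2-j-\beta,\quad p'=1+\frac n2+j .
\]
We read off the quartic coefficient of this product from \eqref{coef}.
\begin{itemize}
\item If $n=0$, then $p\le0$ and $p'\ge2$. Up to order four, the first factor has nonpositive Taylor coefficients and the second has nonnegative ones.
\item If $n=m$, then $|p-1|\ge1$ and $p'-1\ge1$. The coefficients of $t$ and $t^3$ are negative in the first factor and positive in the second, so the result is strictly negative.
\item If $n=2m$, the result is $pp'a_1^2a_2^2/16<0$.
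\item For all other $n$ the product is $O(t^6)$.
\end{itemize}
Since $c_{m0}>0$, the sum is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The case $\alpha=\gamma=0$ is Theorem \ref{thm1}. Otherwise, by Lemma \ref{red}, we need a small zero of $F_\eps=F_0+\eps^{2+\alpha}\Pi\nabla\cW_\eps$.

\emph{Case i): the pair is not critical and all $M_n$, $n\ge2$, are invertible.} By Lemmas \ref{lin} and \ref{spec}(iii), $L_0:X\to Y$ is an isomorphism. The map $u\mapsto u-L_0^{-1}F_\eps(u)$ is a contraction of a ball of radius $C\eps^{2+\alpha}$.

\emph{Case ii): the pair is not critical and $M_m$ is singular for some $m\ge2$.} By Lemma \ref{spec}, $\kappa>0$ and the kernel $\cK$ of $L_0$ is spanned by
\[
v=\tfrac12(-a_1,b^2a_2)\cos mx,\qquad a_1,a_2>0 .
\]
Also $L_0:X\cap\cK^\perp\to Y\cap\cK^\perp$ is an isomorphism. As $E$ is invariant under rotations, $q=D^2F_0(0)[v,v]$ lies in the mode $2m$. In particular $\langle q,v\rangle=0$.

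The curve \eqref{curve} has the form $tv+t^2h+O(t^3)$ with $h$ in the mode $2m$, where $L_0$ is negative definite. Since $L_0v=0$, the coefficient of $t^4$ in $E(u(t))$ is
\begin{align*}
\tfrac1{24}D^4E(0)[v,v,v,v]+\tfrac12\langle q,h\rangle+\tfrac12\langle L_0h,h\rangle
&\le\tfrac1{24}D^4E(0)[v,v,v,v]-\tfrac18\langle q,L_0^{-1}q\rangle\\
&=\tfrac1{24}Q(v).
\end{align*}
At fixed area, $\cE(b^2S)-b^{4-\alpha}\cE(S)$ is constant. So the left side is positive, by \eqref{split} and Lemmas \ref{selfq} and \ref{crossq}. Thus $Q(v)>0$. Lemma \ref{abs} applies with $F=F_0$, $\tilde F=F_\eps-F_0$, a large constant $A$ and $\eta=C\eps^{2+\alpha}$. It gives a zero of size $O(\eps^{(2+\alpha)/3})$.

\emph{Case iii): the pair is critical.} Then $0<\alpha<1$ and $\kappa>0$. Replace $b$ by $b+\eps$. By the proof of Lemma \ref{spec}(iv), the entry of \eqref{Minf} that vanished becomes at least $c\eps$. For $n\ge2$ we have $M_\infty\le M_n\le M_2$. Hence the larger eigenvalue of $M_n$ is at least $c\eps$, and the smaller is at most $-c$. Thus $\|L_0^{-1}\|\le C/\eps$. On a ball of radius $C'\eps^{1+\alpha}$, the map $u\mapsto u-L_0^{-1}F_\eps(u)$ has Lipschitz constant $O(\eps^\alpha)$, and it moves the origin by at most $C\eps^{1+\alpha}$. For $C'=2C$ and small $\eps$ it has a fixed point there.
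\end{proof}

\section{Existence of travelling solutions}

The pair \eqref{trav} travels with velocity $\ii W_*$ if and only if $c_\alpha k*\theta_{0,\eps}+W_*\operatorname{Re}z$ is constant on each interface. With $d=1$ this leads again to \eqref{Psi}, where \eqref{U} is replaced by
\[
U(z,\zeta)=-k(z+\zeta-2)+\frac{W_*}{c_\alpha}\operatorname{Re}(z+\zeta).
\]
Now $\frac d{dt}U(t,t)=2^{-\alpha}\big(1-(1-t)^{-1-\alpha}\big)$, so \eqref{Uprop} holds.

\begin{proof}[Proof of Theorem \ref{thm3}]
Sections 2 and 4 use no property of $U$ other than smoothness and \eqref{Uprop}. They prove the theorem when $(\alpha,\gamma)\ne(0,0)$.

Let $\alpha=\gamma=0$. Then $U$ is harmonic in $z$, and so $\Psi$ is harmonic in $D_2(u)$. We avoid the loss of derivatives by changing the second equation. Put
\[
\mathcal F_\eps(u)=\Pi\big(\Psi\circ z_1,\ (z\cdot\nabla\Psi)\circ z_2\big).
\]
By Lemma \ref{smooth} this is a smooth map from a neighbourhood of $0$ in $\R\times Y$ to $Y$, and $\mathcal F_0(0)=0$. We linearize its second component on the mode $n$. Inside $\mathbb D$ we have $z\cdot\nabla(k*\chi_{\mathbb D})=-\pi|z|^2$. Together with \eqref{series}, this shows that $\chi_{D_1}$ contributes $\pi b^nu_1-2\pi u_2$. By \eqref{radial}, $-\chi_{D_2}$ contributes $\pi u_2$. So $D\mathcal F_0(0)$ acts by $-\pi$ on the mode $1$, and on the mode $n\ge2$ by
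\[
\pi\begin{pmatrix}b^2-1+\frac1n&-\frac{b^n}n\\[2pt] b^n&-1\end{pmatrix}=\diag(1,-n)\,M_n .
\]
These matrices are invertible by \eqref{MnE}, and they have an invertible limit. The implicit function theorem gives a zero $u$ of $\mathcal F_\eps$ with $\|u\|_Y=O(\eps^2)$.

The function $z\cdot\nabla\Psi$ is harmonic in $D_2(u)$, constant on its boundary, and zero at the origin. So it vanishes in $D_2(u)$. As this domain is star-shaped, $\Psi$ is constant in it. Hence the fluid in the hole moves with the pair, and $F_\eps(u)=0$. Lemma \ref{red} finishes the proof.
\end{proof}

\begin{remark}\label{sharp}
Suppose that $(b,\gamma)$ is not critical and $M_2$ is singular, as happens for $\alpha>0$, $\gamma=0$ and $b=b_2^*$. Then the exponent in \eqref{size} is attained for the travelling pair. Indeed, $V_0(\cdot,0)$ is not radial, so the second mode of $\nabla\cW_0(0)$ is a nonzero multiple of $(1,-\kappa b^2)$. With $v$ as in Case ii), this gives $\langle\nabla\cW_0(0),v\rangle\ne0$. Write a small zero of $F_\eps$ as $tv+h$ with $h\perp v$. Projecting the equation on $v^\perp$ gives $\|h\|_X\le C(t^2+\eps^{2+\alpha})$. Pairing it with $v$ then gives $\eps^{2+\alpha}\le C|t|^3$. In particular, perturbations of size $O(\eps^{1+\alpha})$, the size used in \cite{CQZZ}, are too small at this ratio.
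\end{remark}

\end{document}
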